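\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Co}{Co}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nd}{\mathrm{node}}
\newcommand{\nm}{\mathrm{norm}}
\newcommand{\wl}{\mathrm{wall}}
\newcommand{\ah}{\mathrm{ah}}
\newcommand{\oo}{\mathsf o}
\newcommand{\op}{\mathsf o^{+}_\partial}
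\newcommand{\osm}{\mathsf o^{\mathrm{sm}}_\partial}
\newcommand{\oinc}{\mathsf o_{\mathrm{inc}}}

\title[Orientations for curve counting on arbitrary Lagrangians]{Orientations for skein-valued curve counting on arbitrary Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Skein-valued curve counting depends on comparing two orientations of the locus of holomorphic curves with a boundary node. Parker made this comparison for oriented Lagrangians of dimension three and curves without boundary marked points. We make it for every Lagrangian, orientable or not, in every dimension and genus, and with arbitrary marked points. We also classify the orientation conventions in which all boundary nodes carry the same sign.

For a non-orientable Lagrangian of dimension three, the resulting skein relations have coefficients in a local system in which orientation-reversing loops anticommute. We map the twisted worldsheet skein module to a twisted Conway skein module, and show by an example that the latter does not collapse.
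\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a Lagrangian submanifold of a symplectic manifold $X$ of dimension $2n$. Curves with a boundary node form the codimension-one boundary of the moduli space of holomorphic curves in $(X,L)$. Normalising the node identifies this boundary with an incidence locus, or \emph{wall}, in a simpler moduli space, so it is oriented in two ways. For $n=3$, the relative sign of the two orientations determines the relations in the skein-valued counts of Ekholm and Shende~\cite{ES} and in the worldsheet skein module of Ekholm, Longhi and Nakamura~\cite{ELN}.

Parker~\cite[Theorem 1.2]{P} computed this sign under three assumptions: $n=3$, $L$ is oriented, and the domain has no boundary marked points. He found that the usual orientation convention treats crossings within one boundary circle differently from crossings between two circles, and that an anti-holomorphic convention removes the difference. This paper drops all three assumptions (Theorem~\ref{thm:main}). It also shows that, up to rescaling variables by signs, there is only one way to remove the difference (Theorem~\ref{thm:unique}).

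The main issue is orientability. When $L$ is not orientable, the moduli spaces need not be orientable either, and the signs must be read in a local system. We describe this local system using a generic section of $\det TL$. Each zero of the section on the boundary of a curve is treated as an odd variable, and a sign rule governs the birth of a pair of zeros. The zeros can be kept away from the node, so the comparison becomes local. The same birth rule, applied to the tangent bundle of the domain, computes the contribution of the conformal structure. Everything then reduces to a calculation for the trivial line bundle. The proof does not use Parker's theorem, and recovers it.

The closest earlier work, besides~\cite{P}, is as follows. Hirschi and Hugtenburg~\cite{HH} computed boundary signs in every genus and dimension when $L$ is relatively spin. The oriented case of Theorem~\ref{thm:main} covers the same ground in a different normalisation, and we claim no novelty for it beyond the form of the answer. For non-orientable $L$, Solomon~\cite{Sol} oriented determinant lines using Pin structures and studied disc bubbling, Chen and Zinger~\cite{CZ} gave a systematic account of such orientations, and Georgieva~\cite{G} computed the holonomy of the determinant line. Kedar and Solomon~\cite{KS1,KS2} established the boundary relations for discs. We know of no earlier comparison at all three types of wall in the non-orientable case. Our use of line bundle pairs and point evaluations follows the approach of~\cite{Sol,CZ}, and the Fredholm framework is that of~\cite{P}. Like~\cite{P}, we prove orientation relations only. We do not construct the perturbations needed to define the counts.

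Section~\ref{sec:skein} explains the consequences for skein modules. Section~\ref{sec:fredholm} recalls the Fredholm problems at a wall, and Section~\ref{sec:orient} orients them. Section~\ref{sec:rankone} treats rank one, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}. Appendix~\ref{app} matches our conventions with those of~\cite{P}.

\subsection{Wall and chamber structure}

There are three types of wall. At an \emph{elliptic} wall an interior point of the curve meets $L$, and smoothing the corresponding node adds a small boundary circle. At a \emph{hyperbolic} wall two boundary points have the same image. The hyperbolic wall is \emph{connected} if the points lie on one circle, which the smoothing splits in two. It is \emph{disconnected} if they lie on two circles, which the smoothing merges.

A wall has virtual codimension $n-2$ in the normalised moduli space, and an orientation of $L$ at the node coorients it. Placing the coorientation first gives an orientation $\op$ of the wall. For $n=3$ the wall separates a positive and a negative chamber, and $\op$ is the boundary orientation of the positive one. The wall also has an orientation $\osm$ as the boundary of the family of smoothings.

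\subsubsection*{The orientation comparison theorem}

We state the result for the linearised problem, so no transversality is needed. An \emph{orientation datum} for a boundary condition $F$ consists of a Pin structure on $F$ along the boundary, a generic section of $\det F$, and some orderings (Definition~\ref{def:data}). Such data always exist. Each datum orients the deformation complex, and Proposition~\ref{prop:module} gives the exact dependence on the datum.

\begin{thm}[Wall and smoothing orientation comparisons]\label{thm:main}
Consider any wall problem of rank $n\geq1$ (Definition~\ref{def:wall}). The domain may be disconnected and nodal, it may have interior and boundary marked points, and the boundary condition need not be orientable. For every choice of compatible orientation data (Definition~\ref{def:compatible}), the following hold.
\begin{enumerate}[(1)]
\item \textbf{Holomorphic convention:}
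\[
\osm=\begin{cases}
(-1)^{n-1}\,\op&\text{at a disconnected hyperbolic wall},\\
(-1)^{(n-1)(n-2)/2}\,\op&\text{at a connected hyperbolic or elliptic wall}.
\end{cases}
\]
\item \textbf{Anti-holomorphic convention:} the first sign becomes $(-1)^n$, and the second is unchanged.
\end{enumerate}
So all three walls have the same sign in the holomorphic convention when $n\equiv0,1\pmod4$, and in the anti-holomorphic convention when $n\equiv2,3\pmod 4$.
\end{thm}

\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\toprule
$n \bmod 4$&0&1&2&3\\
\midrule
Elliptic or connected, either convention&$-$&$+$&$+$&$-$\\
Disconnected, holomorphic&$-$&$+$&$-$&$+$\\
Disconnected, anti-holomorphic&$+$&$-$&$+$&$-$\\
\bottomrule
\end{tabular}
\medskip
\caption{The ratio $\osm/\op$. For $n=3$, oriented $F$ and no boundary marked points, the last column is \cite[Theorem 1.2]{P}.}
\end{table}

The anti-holomorphic orientation is the holomorphic one multiplied by the sign $\epsilon_\ah$ of~\eqref{eq:ah}. More generally, a \emph{convention} multiplies the holomorphic orientation by a sign $\eta$ that depends on the topological type of the domain and bundle pair and is multiplicative under disjoint union. Call a convention \emph{uniform} if $\osm/\op$ takes a single value on hyperbolic walls and a single value on elliptic walls. Write $b$ for the number of boundary circles, $\mu$ for the Maslov index, and $l_0$ and $l$ for the numbers of interior and boundary marked points.

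\begin{thm}[Uniqueness]\label{thm:unique}
In each rank $n\geq 1$, the uniform conventions are exactly
\[
\eta=\epsilon_\ah^{\,n(n-1)/2}\,\alpha_1^{\,b}\,\alpha_2^{\,\mu}\,\alpha_3^{\,l_0}\,\alpha_4^{\,l},\qquad \alpha_1,\dots,\alpha_4\in\{\pm1\}.
\]
In each of them, $\osm=\alpha_1(-1)^{(n-1)(n-2)/2}\,\op$ at all three types of wall.
\end{thm}

The four signs only rescale the variables that record Euler characteristic, curve class and marked points.

\section{Worldsheet skein modules and Conway comparison}\label{sec:skein}

In this section $n=3$. Every $3$-manifold satisfies $w_2=w_1^2$, so we may fix a $\mathrm{Pin}^-$ structure on $L$.

\subsection{The twisted worldsheet skein module}

For an oriented link $K\subset L$, let $\ell(K)$ be the abelian group generated by transverse sections $s$ of $\det TL|_K$ together with an ordering of their zeros, subject to three relations:
\begin{itemize}
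\item deformations through transverse sections preserve the generator;
\item transposing two zeros changes its sign;
\item creating two adjacent zeros, and appending them to the list in the order given by the orientation of $K$, preserves it.
\end{itemize}
By Proposition~\ref{prop:module}, the groups $\ell(K)\cong\Z$ form a local system. The $\mathrm{Pin}^-$ structure and the anti-holomorphic convention identify $\ell(\partial u)$ with the orientation local system of the moduli space at $u$.

Call a component of $K$ \emph{even} if it preserves the orientation of $L$, and \emph{odd} otherwise. We can choose $s$ to have no zeros on even components and one zero on each odd component. Carrying the zero once around an odd component replaces $s$ by $-s$ at no cost. On an even component we can replace $s$ by $-s$ by creating two zeros and cancelling them on the far side, where they meet in the opposite order. This costs a sign. So a generator of $\ell(K)$ amounts to an orientation of $L$ along each even component and an ordering of the odd components, and is alternating in both.

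Generic worldsheets are as in \cite[Section 2.1]{P}: embedded bordered surfaces in $X$ that meet $L$ exactly in their boundary and are holomorphic to first order there. At a wall, let $v_{\pm1}$ be the worldsheets on the two sides and $u_1$ the smoothing. Choose a generic section $s$ of $\det TL$ that is nonzero at the node $p$, and order its zeros on the nodal boundary. This gives a generator $\varepsilon$ of $\ell$ for all three worldsheets. Label them so that $v_1$ is in the positive chamber for the orientation $s(p)$.

\begin{defn}
The \emph{twisted worldsheet skein module} $\Sk(X,L)$ is generated by symbols $[u,\varepsilon]$, linear in $\varepsilon\in\ell(\partial u)$, modulo isotopy with parallel transport of $\varepsilon$, and the relation
\begin{equation}\label{eq:skein}
[v_1,\varepsilon]-[v_{-1},\varepsilon]=[u_1,\varepsilon]
\end{equation}
at each of the three types of wall.
\end{defn}

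Up to an overall sign, \eqref{eq:skein} does not depend on $s$ or on the ordering. Changes away from $p$ affect the three terms equally. Replacing $s$ by $-s$ exchanges $v_1$ with $v_{-1}$ and multiplies each generator by $(-1)^{\#\text{even components}}$. The parity of this number changes under smoothing, because $b$ changes by one and $w_1$ of the whole boundary is fixed. When $L$ is oriented, we recover the module of~\cite{P} in its anti-holomorphic generators.

\begin{cor}
For every Lagrangian $L$ in a symplectic $6$-manifold, the boundary contributions of the two chambers and the smoothing family at a generic wall cancel in $\Sk(X,L)$.
\end{cor}

\begin{proof}
The three boundary orientations are $\op$, $-\op$ and $\osm$. Theorem~\ref{thm:main}(2) gives $\osm=-\op$, so the total contribution is $([v_1,\varepsilon]-[v_{-1},\varepsilon]-[u_1,\varepsilon])\otimes\op=0$.
\end{proof}

\subsection{The homomorphism to the Conway skein module}

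If $L$ is connected and non-orientable, a $2$-sphere linking $L$ is homotopic to its reverse in $X\setminus L$. So curves have no integer linking number with $L$, and we set the HOMFLYPT variable $a$ equal to $1$. For oriented $L$, Shende and Zhang~\cite{SZ} observed that no bounding chain is needed at this value.

Let $\Co(L)$ be the $\Z[z^{\pm1}]$-module generated by symbols $\langle K,\varepsilon\rangle$, linear in $\varepsilon\in\ell(K)$, modulo isotopy and two relations. The first is
\[
\langle K_+,\varepsilon\rangle-\langle K_-,\varepsilon\rangle=z\langle K_0,\varepsilon\rangle,
\]
with $\varepsilon$ and the sign of the crossing defined by $s$ as above. The second is $\langle K,\varepsilon\rangle=0$ whenever $K$ has a split unknotted component.

\begin{lemma}
The formula $[u,\varepsilon]\mapsto z^{-\chi(u)}\langle\partial u,\varepsilon\rangle$ defines a homomorphism $\Sk(X,L)\to\Co(L)$.
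\end{lemma}

\begin{proof}
At a hyperbolic wall $\chi(u_1)=\chi(v_{\pm1})-1$, so \eqref{eq:skein} maps to a multiple of the first relation. At an elliptic wall the two terms on the left have the same image, and $\partial u_1$ has a split unknotted component.
\end{proof}

\subsection{Example: the solid Klein bottle}

Let $L$ be the quotient of $\R^3$ by $(x_1,x_2,t)\sim(x_1,-x_2,t+1)$.

\begin{prop}
Extend scalars to $\mathbb Q(q)$, with $z=q-q^{-1}$. The closures of $k$-strand braids span a subspace of $\Co(L)$ whose dimension is the number of self-conjugate partitions of $k$.
\end{prop}

\begin{proof}
Let $\mathcal{OS}$ be the category of oriented tangles modulo the untwisted Conway relations. By a theorem of Turaev (see \cite[Theorem 1.2 and Section 1.4]{Br}, at $t=1$), its morphism spaces are finite dimensional, and $\End(\uparrow^k)$ is the Hecke algebra $H_k$, with generators satisfying $S_i-S_i^{-1}=z$.

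Choose $s$ to vanish transversely on $W=\{t=0\}$ and to give the standard orientation for $0<t<1$. Cutting along $W$ presents a link as the closure of a tangle with ends on the $x_1$-axis, and we order the zeros along that axis. Pushing a tangle $T$ through $W$ replaces it by its mirror image $\bar T$, and changes the generator of $\ell$ by a sign $\sigma(T)$. By the relations defining $\ell$, this sign depends only on $T$ as an abstract oriented $1$-manifold with ordered ends. It is multiplicative under composition, since $\ell$ is a local system, and it is $-1$ for a single crossing of parallel strands.

Put $\Theta(T)=\sigma(T)\bar T$. Then $\Theta(S_i)=-S_i^{-1}$, so $\Theta$ preserves the Conway relations and is an involution of $\mathcal{OS}$. By general position, isotopies in $L$ are generated by isotopies of tangles and by pushing tangles through $W$. Hence
\[
\Co(L)=\bigoplus_Y\End(Y)\Big/\operatorname{span}\{T_1T_2-\Theta(T_2)T_1\}.
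\]

The algebra $H_k$ is a product of matrix algebras indexed by partitions, and $\Theta$ takes the block of a partition to the block of its conjugate. If $x$ lies in a block with unit $e$ and $\Theta(e)\neq e$, then $x=xe$ is equivalent to $\Theta(e)x=0$. On a fixed block, $\Theta$ is conjugation by some $g$, and the relations within that block leave a line, detected by $T\mapsto\tr(Tg)$. This proves the upper bound.

For $\beta\in H_k$ and $T\in\End(Y)$, let $\varphi_\beta(T)$ be the trace of $h\mapsto T\,\Theta(h)\,\beta$ on $\Hom(\uparrow^k,Y)$. Composing the maps $h\mapsto\Theta(T_2)h$ and $h\mapsto T_1\Theta(h)\beta$ in the two orders gives $\varphi_\beta(T_1T_2)=\varphi_\beta(\Theta(T_2)T_1)$. So $\varphi_\beta$ is defined on $\Co(L)$. For $\beta$ in a fixed block and $T\in H_k$, it equals $\tr(Tg)\tr(g^{-1}\beta)$, with traces taken in that block. These functionals prove the lower bound.
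\end{proof}

The anticommutation of zeros is essential here. If zeros commuted, pushing the crossing relation through $W$ would change the sign of one side only, forcing $2z\langle K_0,\varepsilon\rangle=0$.

\section{Abstract Fredholm problems}\label{sec:fredholm}

We recall the constructions of \cite[Section 3]{P}. None of them uses the rank or orientability of the boundary condition.

\subsection{Bundle pairs and deformation complexes}

Let $\Sigma$ be a compact bordered Riemann surface, possibly disconnected, marked and nodal. The genus and boundary circles of a nodal surface mean those of its smoothing. A \emph{bundle pair} $(E,F)$ of rank $n$ is a complex vector bundle $E\to\Sigma$ of rank $n$ with a totally real subbundle $F\subset E|_{\partial\Sigma}$ of rank $n$. Write $D_E$ for a real Cauchy--Riemann operator on $(E,F)$, regarded as a complex in degrees $0$ and $1$. Write $\Conf_\Sigma$ for $\bar\partial$ on the logarithmic tangent pair $(T^{\log}\Sigma,T^{\log}\partial\Sigma)$. A \emph{coupling} $\phi$ is a map of bundle pairs inducing a chain map $\Conf_\Sigma\to D_E$, and the deformation complex is
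\[
D_{\Sigma,\phi}=\Cone(\Conf_\Sigma\xrightarrow{\ \phi\ }D_E).
\]

We use the standard consequence of linear gluing that determinant lines form a continuous line bundle in families, including families that smooth nodes. The exact triples given by evaluation at smooth points, or at nodes that persist in the family, are also continuous. See \cite[Section 3.2 and Appendix A]{P} and \cite{FOOO,WW}.

All our orientations are transported along the homotopy that scales $\phi$ to zero, so we assume $\phi=0$. The operators on a given pair form an affine space, so we may then choose $D_E$ freely. When it is complex-linear, it computes the real part of the sheaf cohomology of a holomorphic bundle on the double of $\Sigma$. For a finite set $Z$ of smooth points, the subsheaf $E(-Z)$ is again a bundle pair, and $D_{E(-Z)}$ is quasi-isomorphic to the kernel of evaluation at $Z$ on $D_E$.

Boundary marked points $y_1,\dots,y_l$ can be moved from the first term of the cone to the second. Let $T=\bigoplus T_{y_j}\partial\Sigma$, in degree $0$, and let $\Conf^\circ$ be the conformal operator with these points forgotten. There is a natural quasi-isomorphism
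\begin{equation}\label{eq:marks}
D_{\Sigma,0}\longrightarrow\Cone(\Conf^\circ\to D_E\oplus T),\qquad\text{where } v\mapsto\bigl(0,(-v(y_j))_j\bigr),
\end{equation}
because its quotient is the cone of an isomorphism $T\to T$.

\subsection{Wall problems and their exact triples}

\begin{defn}\label{def:wall}
A \emph{wall problem} of rank $n$ is a rank $n$ bundle pair with operator and coupling, together with one of the following.
\begin{itemize}
\item (Hyperbolic) Distinct smooth unmarked points $p_1,p_2\in\partial\Sigma$, and a complex isomorphism $I\colon E_{p_1}\to E_{p_2}$ taking $F_{p_1}$ to $F_{p_2}$.
\item (Elliptic) A smooth unmarked interior point $q$, and a totally real subspace $F_q\subset E_q$ of dimension $n$.
\end{itemize}
\end{defn}

Identifying $p_1$ with $p_2$, or declaring $q$ to be an elliptic boundary node, gives a bundle pair on a nodal surface $\Sigma_\nd$, with operators $D_{E,\nd}$ and $\Conf_\nd$. A hyperbolic node is smoothed by the equation $zw=\epsilon>0$, where $z$ is an upper half-plane coordinate at $p_1$ and $w$ is a lower half-plane coordinate at $p_2$. Near the node, the logarithmic tangent bundle of this family is generated by $z\partial_z-w\partial_w$.

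Let $\Conf'$ be the conformal operator of $\Sigma$ with the wall points marked. There are three exact triples, up to the quasi-isomorphisms above:
\begin{gather}
0\to D_{E,\nd}\to D_E\xrightarrow{\ \mathrm{ev}\ }B\to0,\label{eq:T1}\\
0\to\Conf'\to\Conf_\Sigma\to A\to0,\label{eq:T2}\\
0\to\Conf_\nd\to\Conf'\xrightarrow{\ \rho\ }\R_{\res}\to0.\label{eq:T3}
\end{gather}
The map to $A$ is evaluation at the wall points, and the other terms are as follows.
\[
\begin{array}{l|llll}
&A&B&\mathrm{ev}(\xi)&\rho\\ \hline
\text{hyperbolic}&T_{p_1}\partial\Sigma\oplus T_{p_2}\partial\Sigma&F_{p_1}&\xi(p_1)-I^{-1}\xi(p_2)&\res_{p_1}+\res_{p_2}\\
\text{elliptic}&T_q\Sigma&JF_q&\mathrm{pr}_{JF_q}\xi(q)&2\operatorname{Re}\res_q
\end{array}
\]
Set $D_\nm=D_{\Sigma,\phi}$ and
\[
D_\wl=\Cone(\Conf'\to D_{E,\nd}),\qquad D_\nd=\Cone(\Conf_\nd\to D_{E,\nd}).
\]
Taking cones gives the \emph{incidence} and \emph{smoothing} triples
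\begin{gather*}
0\to D_\wl\to D_\nm\to\Cone(A\to B)\to0,\\
0\to D_\nd\to D_\wl\to\Cone(\R_{\res}\to0)\to0.
\end{gather*}
Positive residue corresponds to opening the node \cite[Section 3.5]{P}.

The map \eqref{eq:marks} commutes with these triples. From now on we therefore forget boundary marked points in all three conformal operators, and add $T$ to the second term of each cone.

\section{Orientations}\label{sec:orient}

\subsection{Determinant lines: notation and properties}

We use the graded determinant lines of \cite[Appendix A]{P}, which extend those of~\cite{Z}. For an orientation $x$ of a Fredholm complex, $|x|$ denotes the parity of the index. An exact triple $0\to C'\to C\to C''\to0$ multiplies orientations $x'$ of $C'$ and $x''$ of $C''$ to give an orientation $x'x''$ of $C$. We need the following properties.
\begin{enumerate}[(D1)]
\item The product is natural under quasi-isomorphisms and continuous in families. It concatenates bases when all cohomology is in degree $0$, and respects complex orientations in complex-linear triples.
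\item Given orientations $x_{ij}$ of the four corners of an exact $3\times3$ grid,
\[
(x_{11}x_{12})(x_{21}x_{22})=(-1)^{|x_{12}||x_{21}|}(x_{11}x_{21})(x_{12}x_{22}).
\]
\item For a chain map $C\to D$, an orientation of $C$ times an orientation of the cone is an orientation of $D$. This product comes from an exact triple (Appendix~\ref{app}), so (D1) and (D2) apply to it.
\end{enumerate}
Thus products are associative, factors arising from independent constraints commute with Koszul signs, and common factors can be cancelled. We write $x''x'$ for $(-1)^{|x'||x''|}x'x''$, and $\mathsf c$ for any complex orientation.

\subsection{Trivialised boundary conditions}

Let $(G,H)$ be a bundle pair of rank $N$ on a surface without boundary nodes. Fix a trivialisation $\tau$ of $H$ and an ordering $c_1,\dots,c_b$ of the boundary circles. Extend $\tau$ over a collar, and stretch the collar until each $c_k$ becomes an elliptic node $q_k$ of a closed surface. Dropping the real conditions at these nodes gives a triple
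\[
0\to D_G\to D_G^{\mathrm{closed}}\to\bigoplus_k i\R^N\to0 .
\]
Let $j_k^\alpha$ be the orientation by $i$ of the $\alpha$th coordinate line at $q_k$. Define an orientation $\Omega_\tau(G)$ in the limit by
\begin{equation}\label{eq:Omega}
\Omega_\tau(G)\,(j_b^N\cdots j_1^N)\cdots(j_b^1\cdots j_1^1)=\mathsf c,
\end{equation}
and transport it back. On a surface with boundary nodes, define it by transport from a smoothing. Up to the order of the factors, this is the usual construction \cite[Chapter 8]{FOOO}, and it is continuous in families. We have $|\Omega_\tau|\equiv Nb$.

\begin{lemma}\label{lem:Omega}
\begin{enumerate}[(a)]
\item $\Omega(G_1\oplus G_2)=\Omega(G_1)\Omega(G_2)$. In rank one, $\Omega$ is also multiplicative under disjoint union, with concatenated orderings.
\item Transposing two circles multiplies $\Omega$ by $(-1)^N$.
\item The triples obtained by twisting by an interior point, or by normalising an interior node, preserve $\Omega$ when the quotient has its complex orientation.
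\item For $N\geq2$, changing $\tau$ by a noncontractible loop in $SO(N)$ along one circle reverses $\Omega$ if the loop is an odd multiple of a generator, and preserves it otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the nested order in \eqref{eq:Omega}, since $\mathsf c$ is even. The triples in (c) persist during the stretching, and can be made complex-linear on the closed surface. Part (d) is the standard dependence on the Spin structure; see \cite[Chapter 8]{FOOO} or \cite[Proposition 3.1]{G}.
\end{proof}

\subsection{Zeros on the boundary}

Let $(\Lambda,\lambda)$ be a line bundle pair, and let $s$ be a section of $\lambda$ with transverse zero set $Z$. Then $s$ trivialises the boundary condition of $\Lambda(-Z)$, and there is a triple
\[
0\to D_{\Lambda(-Z)}\to D_\Lambda\to\bigoplus_{x\in Z}\lambda_x\to0 .
\]
We also write $x$ for the orientation of $\lambda_x$ given by the derivative of $s$ in the direction of the boundary orientation.

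\begin{lemma}[Birth of zeros]\label{lem:birth}
Let $s$ be nowhere zero. Let $s'$ be obtained by changing the sign of $s$ on a short boundary arc running from $x$ to $y$, with transverse zeros at the ends. Then
\[
\Omega_s(\Lambda)=\Omega_{s'}(\Lambda(-x-y))\;y\,x .
\]
\end{lemma}

\begin{proof}
Choose an upper half-plane coordinate $t$ near the arc, and a local holomorphic frame equal to $s$ on the boundary. For small real $\delta$, let $\Lambda_\delta\subset\Lambda$ consist of the sections divisible by $t^2-\delta$. Trivialise its boundary condition by $(t^2-\delta)s$ near the arc, and by a positive multiple of $s$ elsewhere. We obtain a continuous family of triples
\[
0\to D_{\Lambda_\delta}\to D_\Lambda\to\R[t]/(t^2-\delta)\to0 .
\]
Orient the quotient by $(1,t)$. The product $\Omega(\Lambda_\delta)\cdot(1,t)$ is then independent of $\delta$.

For $\delta<0$, evaluation at the interior point $i\sqrt{-\delta}$ takes $(1,t)$ to a positive basis of $\C$. So the product is $\Omega_s(\Lambda)$, by Lemma~\ref{lem:Omega}(c). For $\delta>0$, evaluation at $x=-\sqrt\delta$ and $y=\sqrt\delta$ has determinant $2\sqrt\delta>0$. The derivative of $t^2-\delta$ is negative at $x$ and positive at $y$, so $(1,t)=-xy=yx$.
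\end{proof}

\subsection{Orientations of coupled bundle pairs}

Let $(E,F)$ have rank $n$, and put $(\Lambda,\lambda)=(\det_\C E,\det F)$. Fix $m\in\{1,3\}$. The bundle $F\oplus\lambda^{\oplus m}$ is canonically oriented: orient $F$ locally, and use the induced orientation on every copy of $\lambda$. A Spin structure on this bundle is a $\mathrm{Pin}^-$ structure on $F$ if $m=1$, and a $\mathrm{Pin}^+$ structure if $m=3$ \cite[Lemma 1.7]{KT}. Set $\kappa=(-1)^{m(m-1)/2}$.

\begin{defn}\label{def:data}
An \emph{orientation datum} consists of an oriented trivialisation $\tau$ of $F\oplus\lambda^{\oplus m}$, a transverse section $s$ of $\lambda$, and orderings of the boundary circles, of the zeros $Z=\{x_1,\dots,x_r\}$ of $s$, and of the boundary marked points.

The \emph{orientation module} $\mathcal O(\partial\Sigma,F)$ is the abelian group generated by these data, with homotopic data identified, subject to the following relations.
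\begin{enumerate}[(O1)]
\item Changing $\tau$ by a generator of $\pi_1SO(n+m)$ along one circle multiplies the datum by $-1$.
\item Transposing two zeros or two marked points multiplies it by $-1$. Transposing two circles multiplies it by $(-1)^{n-1}$.
\item Creating two zeros $x,y$ as in Lemma~\ref{lem:birth}, and appending $(x,y)$ to the list, multiplies it by $\kappa$.
\end{enumerate}
\end{defn}

Given a datum, let $X_k$ be the orientation of $\lambda_{x_k}^{\oplus m}$ obtained from $m$ copies of $x_k$, and put $X=X_r\cdots X_1$. Abbreviate $\Omega_\tau=\Omega_\tau(E\oplus\Lambda^{\oplus m})$ and $\Omega_s=\Omega_{(s,\dots,s)}(\Lambda(-Z)^{\oplus m})$. The triple
\[
0\to D_E\oplus D_{\Lambda(-Z)}^{\oplus m}\to D_{E\oplus\Lambda^{\oplus m}}\to\bigoplus_k\lambda_{x_k}^{\oplus m}\to0
\]
determines an orientation $\mathsf d$ of $D_E$ by
\begin{equation}\label{eq:d}
\mathsf d\,X\,\Omega_s=\Omega_\tau .
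\end{equation}
Note that $|\mathsf dX|\equiv nb$. Let $\mathsf t$ be the orientation of $T$ given by the boundary orientation and the order of the marked points. Let $\gamma$ be the orientation $\Omega$ of $\Conf_\Sigma$, where $T\partial\Sigma$ is trivialised by the boundary orientation. Then $|\gamma|\equiv b$.

\begin{defn}\label{def:hol}
The \emph{holomorphic orientation} $\oo$ of $D_{\Sigma,\phi}$ is determined by
\begin{equation}\label{eq:o}
\gamma\,\oo=\epsilon(b)\,\mathsf d\,\mathsf t,\qquad \epsilon(b):=(-1)^{\binom b2\binom{n-1}2}.
\end{equation}
The \emph{anti-holomorphic orientation} is $\epsilon_\ah\oo$, where
\begin{equation}\label{eq:ah}
\epsilon_\ah:=(-1)^{l_0+\sum(1-g)}
\end{equation}
and the sum is over the components of $\Sigma$. When $\Sigma$ has nodes, we require $s\neq0$ at the boundary nodes and transport these orientations from a smoothing.
\end{defn}

Lemma~\ref{lem:agree} shows that these are the orientations of~\cite{P} in the case treated there.

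\begin{prop}\label{prop:module}
The holomorphic orientation is continuous in families and obeys (O1)--(O3). Consequently $\mathcal O(\partial\Sigma,F)\cong\Z$, and Definition~\ref{def:hol} identifies it with the orientation module of $D_{\Sigma,\phi}$.

For $\Sigma=\Sigma_1\amalg\Sigma_2$ with concatenated orderings, $\oo_1\oo_2=(-1)^{(n-1)b_2(r_1+l_1)+r_2l_1}\,\oo$. This is the Koszul sign for regrouping circles, zeros and marked points, of parities $n-1$, $1$ and $1$.
\end{prop}

\begin{proof}
Every factor in \eqref{eq:d} and \eqref{eq:o} is continuous. Relation (O1) is Lemma~\ref{lem:Omega}(d). The $X_k$ and the factors of $\mathsf t$ are odd. Transposing two circles multiplies $\mathsf d$ by $(-1)^{(n+m)-m}$ and $\gamma$ by $-1$. This gives (O2).

For (O3), apply Lemma~\ref{lem:birth} to each of the $m$ copies of $\Lambda(-Z)$:
\[
\Omega_s=\Omega_{s'}\,(y^1x^1)\cdots(y^mx^m)=\kappa\,\Omega_{s'}\,X_yX_x .
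\]
Substituting in \eqref{eq:d} shows that $s'$ gives the orientation $\kappa\mathsf d$.

Any two data are related by homotopies and these moves, so $\mathcal O$ is cyclic. It maps onto the orientation module of $D_{\Sigma,\phi}$, so this map is an isomorphism.

For a disjoint union, Lemma~\ref{lem:Omega}(a) and a splitting into line bundles give $\Omega_1\Omega_2=(-1)^{b_1b_2\binom N2}\Omega$ in rank $N$. Then \eqref{eq:d} gives $\mathsf d_1\mathsf d_2=(-1)^{b_1b_2\binom n2+nr_1b_2}\mathsf d$. Substitute this in \eqref{eq:o}, using $\gamma=\gamma_1\gamma_2$, $|\mathsf d_2|\equiv nb_2+r_2$ and $|\oo_1|\equiv(n-1)b_1+r_1+l_1$. The terms in $b_1b_2$ cancel because $\binom n2=\binom{n-1}2+n-1$, and the stated sign remains.
\end{proof}

Every real vector bundle over a union of circles is the boundary condition of a bundle pair over a union of discs. So $\mathcal O$ is a rank one local system on the space of marked multi-loops in any $L$, and its pullback is the orientation local system of the moduli space. A Pin structure on $L$, when there is one, fixes $\tau$ up to changes that preserve the generator. For $n=3$ and $m=1$, what remains is the group $\ell$ of Section~\ref{sec:skein}.

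\subsection{Wall problem orientations}

\begin{defn}\label{def:compatible}
\emph{Compatible orientation data} for a wall problem consist of $\tau$ and $s$ on the boundary of $\Sigma_\nd$, with $s\neq0$ at the nodes. They pull back to $\Sigma$ and extend to the smoothings. We use the same orderings of zeros and marked points for $\Sigma$ and $\Sigma_\nd$. The circles involved in the wall are listed first, as follows, and the other circles keep their order.
\begin{itemize}
\item At a disconnected wall, the circle through $p_1$ precedes the circle through $p_2$.
\item At a connected wall, the new circle containing the arc from $p_2$ to $p_1$ precedes the new circle containing the arc from $p_1$ to $p_2$.
\item At an elliptic wall, the new circle comes first.
\end{itemize}
\end{defn}

Such data exist because an oriented bundle over a graph is trivial. By (O2), the rules for ordering circles matter only when $n$ is even. Let $\oo_\nm$ and $\oo_\nd$ be the resulting orientations, in either convention.

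The value of $s$ at the node orients $F_{p_1}$ or $F_q$, and hence gives an orientation $\mathsf f$ of $B$, by applying $J$ in the elliptic case. Let $\mathsf a$ be the orientation $v_1v_2$ of $A$ in the hyperbolic case, where $v_i$ is the boundary orientation at $p_i$, and the complex orientation in the elliptic case. Let $\mathsf r$ be the positive orientation of $\R_{\res}$, so that the outward direction is $\mathsf r_{\mathrm{out}}=-\mathsf r$.

\begin{defn}\label{def:wallor}
Orient $\Cone(A\to B)$ by $\mathsf a\,\oinc=\mathsf f$. The two orientations of $D_\wl$ are determined by
\[
\oinc\,\op=\oo_\nm,\qquad(\gamma_\nd\,\mathsf r_{\mathrm{out}})\,\osm=\gamma_\nd\,\oo_\nd .
\]
\end{defn}

Both formulas put the normal direction first. Appendix~\ref{app} checks that they are the definitions of~\cite{P}.

\section{The three walls in rank one}\label{sec:rankone}

The comparisons are locally constant in families, so we smooth any nodes of $\Sigma$ from now on. Let $b$ be the number of boundary circles of $\Sigma$. Put $\theta=+1$ at a disconnected wall, and $\theta=-1$ at a connected or elliptic wall. The smoothing of $\Sigma_\nd$ then has $b-\theta$ circles.

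\begin{prop}\label{prop:rankone}
Consider a line bundle pair on $\Sigma_\nd$ with trivialised boundary condition. Let $\omega_\nd$ and $\omega$ be its orientations $\Omega$ on $\Sigma_\nd$ and on $\Sigma$, with circles ordered as in Definition~\ref{def:compatible}. Let $e$ be the orientation of the line $B$ given by the trivialisation, multiplied by $i$ in the elliptic case. Then, in the triple \eqref{eq:T1},
\[
e\,\omega_\nd=\theta\,\omega .
\]
\end{prop}

We prove this one wall at a time. In the hyperbolic cases, first collapse the inner boundary of a collar of each circle that contains a wall point. This splits off a surface $M$, consisting of one or two discs and carrying the trivial pair $(\C,\R)$. Normalise the new interior nodes. By Lemma~\ref{lem:Omega}(a) and (c), both $\omega$ and $\omega_\nd$ become the corresponding orientation for $M$, followed by the same factor from the rest of the surface. So we may assume $\Sigma=M$. On a disc the trivial pair has no cokernel, and \eqref{eq:Omega} orients its kernel by the constant function $1$.

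\subsection{Disconnected hyperbolic crossing}

Let $e_1$ and $e_2$ be the constant function $1$ on the two discs, so that $\omega=e_1\wedge e_2$. The smoothing is a disc, so $\omega_\nd=e_1+e_2$. The class $e$ is represented by $e_1$, and $e_1\wedge(e_1+e_2)=\omega$.

\subsection{Elliptic wall}

The new node is already in the limiting form used in \eqref{eq:Omega}. It comes first in the ordering, and its factor is $e$. Hence
\[
\omega_\nd\,j_b\cdots j_1\,e=\mathsf c=\omega\,j_b\cdots j_1 .
\]
So $\omega_\nd\,e=(-1)^b\omega$. Since $|\omega_\nd|\equiv b+1$, we obtain $e\,\omega_\nd=-\omega$.

\subsection{Connected hyperbolic crossing}

Take $M=\mathbb H\cup\{\infty\}$, where $\mathbb H$ is the closed upper half-plane, with $p_1=0$ and $p_2=\infty$. By Lemma~\ref{lem:Omega}(c) we may allow a simple pole at $z=i$. Write $\beta$ for its residue. The kernel on $M$ consists of the functions
\[
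\xi=a+\frac{\beta}{z-i}+\frac{\bar\beta}{z+i},\qquad a\in\R,\ \beta=\beta_1+i\beta_2\in\C .
\]
There is no cokernel, and $\omega=\partial_a\wedge\partial_{\beta_1}\wedge\partial_{\beta_2}$. We have $\xi(0)-\xi(\infty)=-2\beta_2$. So the nodal operator is surjective, its kernel is $\{\beta_2=0\}$, and $e=-\partial_{\beta_2}$.

The smoothings are the annuli $(\mathbb H\setminus0)/(z\sim\epsilon z)$ for $0<\epsilon<1$. The first boundary circle is the image of the negative real axis. For $\xi$ in the kernel on such an annulus, let $m_1$ and $m_2$ be its means over the two circles with respect to $|dz/z|$. The residue theorem for $\xi\,dz/z$ gives
\[
(m_2-m_1)\log(1/\epsilon)=2\pi\beta .
\]
If $m_1=m_2=0$, then $\xi$ has no pole, so it is constant and hence zero. The index is $2$, so the operator is surjective and $(m_1,m_2)$ are coordinates on its kernel for every $\epsilon$.

As $\epsilon\to1$, both circles become elliptic nodes of a sphere, and $m_1,m_2$ become the values at those nodes. These values are complex coordinates on the kernel for the closed sphere. So \eqref{eq:Omega} orients the kernel by $\partial_{m_1}\wedge\partial_{m_2}$. Equivalently, a positive basis consists of the constant $1$ followed by a function with $\beta>0$. This description persists at $\epsilon=0$, so $\omega_\nd=\partial_a\wedge\partial_{\beta_1}$ and $e\,\omega_\nd=-\omega$. This completes the proof of Proposition~\ref{prop:rankone}.\qed

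\section{Orientation comparison in every rank}\label{sec:proof}

\subsection{The bundle factor}

Put $c(N)=\theta^N(-1)^{(b+1)\binom N2}$.

\begin{lemma}\label{lem:bundle}
For compatible orientation data, $\mathsf f\,\mathsf d_\nd=c(n)\,\mathsf d$ in the triple \eqref{eq:T1}.
\end{lemma}

\begin{proof}
First let $(G,H)$ be a pair of rank $N$ on $\Sigma_\nd$ with $H$ trivialised. The space of complex $(N-1)$-frames in $\C^N$ is simply connected. So the first $N-1$ vectors of the trivialisation extend to independent sections over the surface, and $G$ splits into line bundle pairs compatibly with the trivialisation. Lemma~\ref{lem:Omega}(a) and Proposition~\ref{prop:rankone} give
\begin{equation}\label{eq:rankN}
e^1\cdots e^N\,\Omega_\nd=(-1)^{(b+1)\binom N2}(e^1\omega^1_\nd)\cdots(e^N\omega^N_\nd)=c(N)\,\Omega .
\end{equation}

Apply this to $E\oplus\Lambda^{\oplus m}$ and to $\Lambda(-Z)^{\oplus m}$. Let $\mathsf g$ be the orientation of the evaluation space of the latter pair given by $s$. The trivialisation $\tau$ represents the canonical orientation, so it orients the evaluation space of the former pair by $\mathsf f\mathsf g$. The zeros are away from the node, so \eqref{eq:d} holds on $\Sigma_\nd$ with the same factor $X$, and $|\mathsf d_\nd X|\equiv n(b+1)$. Hence
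\begin{align*}
c(n+m)\,\mathsf dX\Omega_s&=\mathsf f\,\mathsf g\,\mathsf d_\nd X\,\Omega_{s,\nd}\\
&=(-1)^{mn(b+1)}\,\mathsf f\,\mathsf d_\nd X\,\mathsf g\,\Omega_{s,\nd}
=(-1)^{mn(b+1)}c(m)\,\mathsf f\,\mathsf d_\nd X\Omega_s .
\end{align*}
Now use $c(n+m)=(-1)^{mn(b+1)}c(n)c(m)$, and cancel $X\Omega_s$.
\end{proof}

\subsection{The conformal factor}

\begin{lemma}\label{lem:conf}
In the triples \eqref{eq:T2} and \eqref{eq:T3}, $\ \gamma=\theta\,\mathsf r\,\gamma_\nd\,\mathsf a$.
\end{lemma}

\begin{proof}
Write $\mathcal T$ and $\mathcal T_\nd$ for the logarithmic tangent pairs of $\Sigma$ and $\Sigma_\nd$.

At an elliptic node with coordinate $z$, the boundary orientation is $-iz\partial_z$. Multiplying by $i$ gives $z\partial_z$, which has positive residue, so $e=\mathsf r$. The pullback of $\mathcal T_\nd$ is $\mathcal T(-q)$. Proposition~\ref{prop:rankone} gives $\mathsf r\,\gamma_\nd=\theta\,\Omega(\mathcal T(-q))$, and Lemma~\ref{lem:Omega}(c) gives $\Omega(\mathcal T(-q))\,\mathsf a=\gamma$.

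At a hyperbolic node, the boundary orientation of the smoothings does not converge to a trivialisation of the nodal boundary condition. Instead, fix a small $\delta>0$, and choose a real section $\sigma$ over the smoothing family with
\[
\sigma=(z+\delta)(w+\delta)(z\partial_z-w\partial_w)
\]
near the node, and with $\sigma$ positively oriented along the rest of the boundary. For $0<\epsilon<\delta^2$, its only zeros are $x=\{z=-\delta\}$ and $y=\{w=-\delta\}$. It is negative exactly on the short arc from $x$ to $y$. By Lemma~\ref{lem:birth} and continuity,
\[
\gamma_\nd=\omega_1\,y\,x,\qquad\omega_1:=\Omega_\sigma(\mathcal T_\nd(-x-y)).
\]
At $\epsilon=0$, the section $\sigma$ is nonzero at the node, and the evaluation map in the frame $\sigma$ is $\delta^{-2}\rho$. So Proposition~\ref{prop:rankone} gives
\[
\mathsf r\,\omega_1=\theta\,\omega_2,\qquad\omega_2:=\Omega_\sigma(\mathcal T(-x-y-p_1-p_2)).
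\]
On $\Sigma$, regard $\sigma$ as an ordinary vector field. It equals $\delta z(z+\delta)\,\partial_z$ near $p_1$ and $\delta w(w+\delta)(-\partial_w)$ near $p_2$, where $\partial_z$ and $-\partial_w$ are positively oriented. So it is negative exactly on the arcs from $x$ to $p_1$ and from $p_2$ to $y$. Its derivative orients $T_{p_1}\partial\Sigma$ by $v_1$ and $T_{p_2}\partial\Sigma$ by $-v_2$. Two applications of Lemma~\ref{lem:birth} give
\[
\gamma=\omega_2\,(v_1x)\,\bigl(y\,(-v_2)\bigr)=\omega_2\,y\,x\,v_1v_2=\theta\,\mathsf r\,\gamma_\nd\,\mathsf a .\qedhere
\]
\end{proof}

\subsection{Comparison at the nodal boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma'$ be the orientation of $\Conf'$ with $\gamma'\mathsf a=\gamma$, so that $|\gamma'|\equiv b$. We compute $\gamma'\osm$ and $\gamma'\op$, which are both orientations of $D_{E,\nd}\oplus T$.

Since $|\gamma_\nd|\equiv b+1$, Lemma~\ref{lem:conf} gives $\gamma'=\theta\,\mathsf r\,\gamma_\nd=\theta(-1)^b\gamma_\nd\,\mathsf r_{\mathrm{out}}$. By Definition~\ref{def:wallor} and \eqref{eq:o},
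\[
\gamma'\,\osm=\theta(-1)^b\,\epsilon(b-\theta)\,\mathsf d_\nd\mathsf t .
\]
On the other hand,
\[
\epsilon(b)\,\mathsf d\,\mathsf t=\gamma\,\oo_\nm=\gamma'\,\mathsf a\,\oinc\,\op=\gamma'\,\mathsf f\,\op=(-1)^{nb}\,\mathsf f\,\gamma'\,\op .
\]
Lemma~\ref{lem:bundle} therefore gives
\[
\gamma'\,\op=(-1)^{nb}c(n)\,\epsilon(b)\,\mathsf d_\nd\mathsf t .
\]
Dividing, and using $\binom n2=\binom{n-1}2+n-1$, we find
\[
\osm/\op=(-\theta)^{n-1}(-1)^{(b+1)\binom{n-1}2}\,\epsilon(b)\,\epsilon(b-\theta).
\]
If $\theta=+1$, then $\epsilon(b)\epsilon(b-1)=(-1)^{(b-1)\binom{n-1}2}$, and the ratio is $(-1)^{n-1}$. If $\theta=-1$, then $\epsilon(b)\epsilon(b+1)=(-1)^{b\binom{n-1}2}$, and the ratio is $(-1)^{\binom{n-1}2}$. This proves (1).

A disconnected smoothing either joins two components or adds a handle, so it lowers $\sum(1-g)$ by one and reverses $\epsilon_\ah$. The other two smoothings preserve $\epsilon_\ah$. This proves (2).
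\end{proof}

\begin{remark}[Two orientation-reversing lobes]\label{rem:lobes}
As in Section~\ref{sec:skein}, one may prefer data in which $s$ has no zeros on circles where $F$ is orientable, and one zero on each other circle. At a hyperbolic node the boundary is a figure eight. If $F$ is orientable on at least one lobe, such data can be chosen compatibly, and Theorem~\ref{thm:main} applies as stated.

Suppose instead that $F$ is non-orientable on both lobes, and list the zero on the first lobe just before the zero on the second. On the circle that runs through both lobes, cancel these zeros across the passage from the first lobe to the second. Then $F$ is oriented along this circle by $s$ at the opposite passage. By (O3), the comparison is multiplied by $\kappa$. So it is unchanged for $\mathrm{Pin}^-$ structures and reversed for $\mathrm{Pin}^+$ structures.
\end{remark}

\section{Uniform orientation conventions}\label{sec:unique}

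The topological type of a connected $(\Sigma,E,F)$ consists of $g$, $\mu$ and $l_0$, together with the number of marked points and the value of $w_1(F)$ on each circle. These values of $w_1$ add up to $\mu$ modulo $2$. Any two pairs of the same type are deformation equivalent. So any continuous, isomorphism-invariant rule for orienting $D_{\Sigma,\phi}$ that satisfies Proposition~\ref{prop:module} is a convention in the sense of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Write $\eta=\epsilon_\ah^{\,n(n-1)/2}\eta'$. By Theorem~\ref{thm:main}, at every wall
\[
\osm/\op=(-1)^{\binom{n-1}2}\,\eta'(\Sigma_\nd)/\eta'(\Sigma).
\]
Smoothing changes $b$ by one and preserves $\mu$, $l_0$ and $l$. So the listed conventions are uniform, with the stated sign.

Conversely, suppose that $\eta$ is uniform. After multiplying $\eta'$ by $\alpha_1^b$ for a suitable $\alpha_1$, we may assume that it is invariant under hyperbolic smoothings. Take $p_1$ and $p_2$ close together on one circle, and let $I$ be given by a trivialisation along the short arc between them. The smoothing adds an unmarked circle on which $F$ is orientable, so it has the same type as an elliptic smoothing. Hence $\eta'$ is also invariant under one elliptic smoothing, and so, by uniformity, under all of them.

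Now let $\Sigma$ be connected. By an elliptic smoothing if $b=0$, or by merging circles if $b>1$, we may assume $b=1$. The type is then determined by $(g,\mu,l_0,l)$. Adding a circle and merging it with the old one raises $g$ by one, so $\eta'$ does not depend on $g$. Merging two discs adds their values of $(\mu,l_0,l)$. As $\eta'$ is multiplicative, it is a homomorphism $\Z\times\Z_{\geq0}^2\to\{\pm1\}$, and therefore has the form $\alpha_2^\mu\alpha_3^{l_0}\alpha_4^l$.
\end{proof}

\appendix
\section{Determinant-line conventions}\label{app}

\subsection{Cones}

For a chain map $\phi\colon C\to D$, put $\Cyl\phi=\Cone\bigl((-\mathrm{id},\phi)\colon C\to C\oplus D\bigr)$. There is an exact triple
\[
0\to C\to\Cyl\phi\to\Cone\phi\to0,
\]
and $\phi+\mathrm{id}\colon C\oplus D\to D$ induces a quasi-isomorphism $\Cyl\phi\to D$. This defines the product in (D3). The construction takes exact triples of chain maps to exact grids, so (D2) applies.

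Let $A\to B$ be a map of vector spaces with orientations $\mathsf a$ and $\mathsf f$. In~\cite{P}, its cone is oriented by $\mathsf a^{[-1]}\otimes\mathsf f$ through the Euler isomorphism. This is the orientation $x$ with $\mathsf a\,x=\mathsf f$. Indeed, both rules are continuous in the map and compatible with adding a summand to $B$, and both give the quotient orientation when the map is injective.

\subsection{Comparison in rank three}

By the last paragraph, our $\oinc$ and $\op$ are those of \cite[Section 4.6]{P}. Also, the orientation $\mathsf r_{\mathrm{out}}^{[-1]}$ of $\Cone(\R_{\res}\to0)$ satisfies $\mathsf r_{\mathrm{out}}\,\mathsf r_{\mathrm{out}}^{[-1]}=1$. So (D2) gives
\[
(\gamma_\nd\,\mathsf r_{\mathrm{out}})\bigl(\oo_\nd\,\mathsf r_{\mathrm{out}}^{[-1]}\bigr)=(-1)^{|\oo_\nd|}\gamma_\nd\,\oo_\nd .
\]
Thus $\osm=(-1)^{|\oo_\nd|}\,\oo_\nd\,\mathsf r_{\mathrm{out}}^{[-1]}$, which is the smoothing boundary orientation defined there.

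\begin{lemma}\label{lem:agree}
Let $n=3$, suppose there are no boundary marked points, and let $\tau_F$ be a trivialisation of $F$. Take $s=\det\tau_F$ and $\tau=(\tau_F,s,\dots,s)$. Then Definition~\ref{def:hol} gives the holomorphic and anti-holomorphic orientations of~\cite{P}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Omega}(a), $\mathsf d=\Omega_{\tau_F}(E)$. Work in the limit in which every circle is an elliptic node. At $q_k$, put $\mathsf f_k=j_k^1j_k^2j_k^3$, and let $\nu_k$ be the outward normal, which is $-i$ times the boundary orientation. Reordering the factors in \eqref{eq:Omega} gives
\[
\gamma\,\nu_b\cdots\nu_1=(-1)^b\mathsf c,\qquad \mathsf d\,\mathsf f_b\cdots\mathsf f_1=(-1)^{b+\binom b2}\mathsf c .
\]
The holomorphic orientation $\oo'$ of \cite[Sections 4.2--4.3]{P} is defined by $\oo'\prod_kQ_k=\mathsf c$, where $\nu_kQ_k=\mathsf f_k$. Both $\oo'$ and the $Q_k$ are even, so
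\[
(-1)^b\mathsf c=(\gamma\,\nu_b\cdots\nu_1)\Bigl(\oo'\prod_kQ_k\Bigr)=\gamma\,\oo'\,\mathsf f_b\cdots\mathsf f_1 .
\]
Hence $\gamma\,\oo'=(-1)^{\binom b2}\mathsf d$, which is \eqref{eq:o}. Finally, \eqref{eq:ah} is the correction sign of \cite[Section 4.4]{P}.
\end{proof}

\end{document}
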